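\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tL}{\tilde{\Lambda}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\lsp}{span}
\DeclareMathOperator{\KP}{KP}

\title[Kumjian-Pask algebras of desourcifications]{Kumjian-Pask algebras of desourcifications\\ as algebras of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kumjian-Pask algebra, higher-rank graph, desourcification, Morita equivalence}

\begin{document}

\begin{abstract}
Clark, Flynn and an Huef proved that a locally convex, row-finite higher-rank graph $\Lambda$ and its desourcification $\tL$ have Morita equivalent Kumjian-Pask algebras. We give a short proof from the defining relations. We put coordinates on $\tL$, and use them to write down mutually inverse homomorphisms between the Kumjian-Pask algebra of $\tL$ and an algebra of matrices over that of $\Lambda$. The argument uses no representation and no uniqueness theorem. We then recover the graded-uniqueness theorem and the description of the basic graded ideals from their versions for graphs without sources.
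\end{abstract}

\maketitle

\section{Introduction}

Kumjian-Pask algebras are to the higher-rank graphs of \cite{KP} what Leavitt path algebras are to directed graphs. They were defined for row-finite $k$-graphs without sources in \cite{ACaHR}, and for locally convex, row-finite $k$-graphs by Clark, Flynn and an Huef in \cite{CFaH}. A source of a directed graph can be removed by attaching an infinite head to it \cite{BPRS}. The higher-rank version of this procedure is due to Farthing \cite{F}, and was reworked by Robertson and Sims \cite{RS} and by Webster \cite{W}. It embeds $\Lambda$ in a $k$-graph $\tL$ without sources, whose paths are equivalence classes built from the boundary paths of $\Lambda$.

Let $R$ be a commutative ring with $1$ and $\Lambda$ a locally convex, row-finite $k$-graph. The main theorem of \cite{CFaH}, Theorem~7.4 there, gives a surjective Morita context between $\KP_R(\tL)$ and a subalgebra isomorphic to $\KP_R(\Lambda)$. Its proof rests on much of that paper. The homomorphism $\KP_R(\Lambda)\to\KP_R(\tL)$ is obtained by reformulating two of the defining relations and comparing minimal common extensions in the two graphs. It is injective by a graded-uniqueness theorem, which needs a normal form and a representation on boundary paths, and its range is found by further calculations with equivalence classes. One could instead go through groupoids, using \cite{CP} and \cite{CS}, but the groupoid model of \cite{CP} is itself obtained from a graded-uniqueness theorem.

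Here we prove the theorem directly. We show that a path in $\tL$ is just a triple $(\lambda,a,b)$, where $\lambda\in\Lambda$ and $a,b\in\N^k$ record how far its range and source lie along the added heads (see \S\ref{sec-desource}). The paths of degree $n$ into a vertex of $\tL$ then correspond exactly to a set $v\Lambda^{\leq n}$, and these sets index the relations of $\KP_R(\Lambda)$. It follows that we may send the generator of $\KP_R(\tL)$ for $(\lambda,a,b)$ to the matrix with single entry $s_\lambda$ in position $(a,b)$. This map has an explicit inverse, and the Morita context can be read off (see \S\ref{sec-Morita}). Apart from the two facts about boundary paths needed to define $\tL$, the proof is self-contained. In \S\ref{sec-ideals}, on which the proof does not depend, we deduce two other theorems of \cite{CFaH} from the results of \cite{ACaHR}.

Several ingredients have precedents. The three coordinates appear in the equivalence relation defining $\tL$ (see \cite[Lemma~4.4]{W}), and the first is the projection $\pi$ of \cite{RS,W}. That a path along a head is determined by its range and degree is \cite[Lemma~6.5]{CFaH}, and is used in \cite[Proposition~7.2]{CFaH} much as we use it. For directed graphs, the idea that attaching heads amounts to forming matrices is known from work of Abrams and Tomforde \cite{AT} and Abrams and Nam \cite{AN}. We have not found the description of $\tL$ in Propositions~\ref{prop-model} and~\ref{prop-coords}, or the isomorphism of Proposition~\ref{prop-matrix} for $k>1$, in the literature.

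\section{Preliminaries}

We use the conventions of \cite{CFaH}. Thus $\N$ contains $0$, the generators of $\N^k$ are $e_1,\dots,e_k$, and $\leq$, $\wedge$ and $\vee$ are taken coordinatewise. A \emph{$k$-graph} is a countable category $\Lambda$ with a functor $d:\Lambda\to\N^k$ such that each path $\lambda$ of degree $m+n$ factors uniquely as $\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. We write $r$ and $s$ for range and source, $\Lambda^n$ for $d^{-1}(n)$, and $vX$ for the set of elements of $X$ with range $v$. The vertices are the elements of $\Lambda^0$.

The graph is \emph{row-finite} if every $v\Lambda^n$ is finite, and has \emph{no sources} if every $v\Lambda^n$ is nonempty. It is \emph{locally convex} if $s(\lambda)\Lambda^{e_i}\neq\emptyset$ whenever $\lambda\in\Lambda^{e_l}$, $l\neq i$ and $r(\lambda)\Lambda^{e_i}\neq\emptyset$. Put
\[
\Lambda^{\leq n}=\{\lambda\in\Lambda: d(\lambda)\leq n,\text{ and }s(\lambda)\Lambda^{e_i}=\emptyset\text{ whenever }d(\lambda)_i<n_i\}.
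\]
Each $v\Lambda^{\leq n}$ is nonempty, since it contains any path in $v\Lambda$ whose degree is maximal subject to being at most $n$. From now on, $\Lambda$ is locally convex and row-finite, and $R$ is a commutative ring with $1$.

\subsection*{Boundary paths}
A \emph{boundary path} $x$ of degree $d(x)\in(\N\cup\{\infty\})^k$ is a family of paths $x(m,n)\in\Lambda^{n-m}$, indexed by $m\leq n\leq d(x)$ in $\N^k$, such that $x(l,m)x(m,n)=x(l,n)$, and such that the vertex $x(m):=x(m,m)$ satisfies $x(m)\Lambda^{e_i}=\emptyset$ whenever $m_i=d(x)_i$. Its range is $x(0)$, and $\Lambda^{\leq\infty}$ is the set of boundary paths. The definition of $\tL$ presupposes two facts (see \cite[\S3]{RSY} and \cite[\S2.2]{RS}). First, every $v\Lambda^{\leq\infty}$ is nonempty. Second, adding or deleting a finite initial segment turns a boundary path $x$ into another one, written $\lambda x$ or $\sigma^m(x)$ respectively.

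\subsection*{Kumjian-Pask families}
A \emph{Kumjian-Pask $\Lambda$-family} in an $R$-algebra consists of elements $S_\lambda$ and $S_{\lambda^*}$ for $\lambda\in\Lambda$, with $S_v=S_{v^*}=:P_v$ for $v\in\Lambda^0$, such that
\begin{enumerate}
\item[(KP1)] $P_vP_w=\delta_{v,w}P_v$ for $v,w\in\Lambda^0$;
\item[(KP2)] $S_\lambda S_\mu=S_{\lambda\mu}$ and $S_{\mu^*}S_{\lambda^*}=S_{(\lambda\mu)^*}$ whenever $s(\lambda)=r(\mu)$;
\item[(KP3$'$)] $S_{\lambda^*}S_\mu=\delta_{\lambda,\mu}P_{s(\lambda)}$ for $n\in\N^k$ and $\lambda,\mu\in\Lambda^{\leq n}$;
\item[(KP4$'$)] $P_v=\sum_{\lambda\in v\Lambda^{\leq n}}S_\lambda S_{\lambda^*}$ for $n\in\N^k$ and $v\in\Lambda^0$.
\end{enumerate}
This is \cite[Definition~3.1]{CFaH}: we allow vertices in (KP2), and the relations for $n=0$ follow from (KP1). For a graph without sources we have $\Lambda^{\leq n}=\Lambda^n$, and the last two relations are (KP3) and (KP4) of \cite{ACaHR}.

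The algebra $\KP_R(\Lambda)$ is the $R$-algebra, not required to be unital, with generators $p_v,s_\lambda,s_{\lambda^*}$ and these relations. The relations are homogeneous when $s_\lambda$ has degree $d(\lambda)$ and $s_{\lambda^*}$ has degree $-d(\lambda)$, so $\KP_R(\Lambda)$ is $\Z^k$-graded. By (KP1) and (KP2), it is the direct sum of the submodules $p_v\KP_R(\Lambda)p_w$.

\section{Desourcification}\label{sec-desource}

We begin by recalling $\tL$ from \cite{RS,W} and \cite[\S6]{CFaH}. Let $x,y\in\Lambda^{\leq\infty}$, and let $m\leq n$ and $g\leq h$ in $\N^k$. We abbreviate
\[
m'=m\wedge d(x),\quad n'=n\wedge d(x),\quad g'=g\wedge d(y),\quad h'=h\wedge d(y).
\]
The vertices of $\tL$ are classes $[x;m]$, where $[x;m]=[y;g]$ means that
\begin{equation}\label{eq-V}
x(m')=y(g')\quad\text{and}\quad m-m'=g-g'.
\end{equation}
The paths are classes $[x;(m,n)]$, where $[x;(m,n)]=[y;(g,h)]$ means that
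\begin{equation}\label{eq-P}
x(m',n')=y(g',h'),\quad m-m'=g-g'\quad\text{and}\quad n-m=h-g.
\end{equation}
The path $[x;(m,n)]$ has range $[x;m]$, source $[x;n]$ and degree $n-m$. If $[x;n]=[y;g]$, then
\begin{equation}\label{eq-comp}
[x;(m,n)][y;(g,h)]=[z;(m,n+h-g)],\quad\text{where }z=x(0,n')\sigma^{g'}(y).
\end{equation}
The embedding $\iota:\Lambda\to\tL$ is $\iota(\lambda)=[\lambda y;(0,d(\lambda))]$, for any $y\in s(\lambda)\Lambda^{\leq\infty}$.

We now build the same graph without boundary paths. For $v\in\Lambda^0$, let
\[
C_v=\{a\in\N^k: v\Lambda^{e_i}=\emptyset\text{ whenever }a_i>0\}.
\]
For $a,b\in\N^k$ we have $a+b\in C_v$ if and only if $a,b\in C_v$. Also, $\lambda\in\Lambda^{\leq n}$ if and only if $n-d(\lambda)\in C_{s(\lambda)}$. Local convexity enters through the following standard observation.

\begin{lemma}\label{lem-C}
Let $\lambda\in\Lambda$ and $a\in\N^k$. Then $a\in C_{r(\lambda)}$ if and only if $a\in C_{s(\lambda)}$ and $a\wedge d(\lambda)=0$.
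\end{lemma}

\begin{proof}
It suffices to take $a=e_i$. If $r(\lambda)\Lambda^{e_i}=\emptyset$, then by factorisation every $\mu\in r(\lambda)\Lambda$ has $d(\mu)_i=0$. So $d(\lambda)_i=0$ and $s(\lambda)\Lambda^{e_i}=\emptyset$. If instead $r(\lambda)\Lambda^{e_i}\neq\emptyset$ and $d(\lambda)_i=0$, then applying local convexity to each edge in a factorisation of $\lambda$ gives $s(\lambda)\Lambda^{e_i}\neq\emptyset$.
\end{proof}

Define a category $\Gamma$ with objects the pairs $(v,a)$ such that $v\in\Lambda^0$ and $a\in C_v$, and with morphisms
\[
\Gamma=\{(\lambda,a,b):\lambda\in\Lambda,\ a\in C_{r(\lambda)},\ b\in C_{s(\lambda)},\ a\leq b\}.
\]
The triple $(\lambda,a,b)$ has range $(r(\lambda),a)$ and source $(s(\lambda),b)$, and
\[
(\lambda,a,b)(\mu,b,c)=(\lambda\mu,a,c),\qquad d(\lambda,a,b)=d(\lambda)+b-a.
\]
We identify $(v,a)$ with its identity morphism $(v,a,a)$.

\begin{prop}\label{prop-model}
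The category $\Gamma$ is a row-finite $k$-graph without sources. For every vertex $(v,a)$ and every $n\in\N^k$,
\begin{equation}\label{eq-key}
(v,a)\Gamma^n=\{(\lambda,a,a+n-d(\lambda)):\lambda\in v\Lambda^{\leq n}\}.
\end{equation}
\end{prop}

\begin{proof}
Let $\lambda\in v\Lambda$. Since $a\in C_{s(\lambda)}$ by Lemma~\ref{lem-C}, the triple $(\lambda,a,a+n-d(\lambda))$ is in $\Gamma$ exactly when $n-d(\lambda)\in C_{s(\lambda)}$. This gives \eqref{eq-key}, and shows that $(v,a)\Gamma^n$ is finite and nonempty.

Now let $(\lambda,a,b)$ have degree $m+n$. A factorisation whose first factor has degree $m$ has the form $(\mu,a,c)(\nu,c,b)$, with $\lambda=\mu\nu$ and $c=a+m-d(\mu)$. Lemma~\ref{lem-C} gives $c\wedge d(\nu)=0$. Adding $d(\mu)$, we see that this equation is equivalent to
\[
d(\mu)=(a+m)\wedge d(\lambda).
\]
So $\mu$, $\nu$ and $c$ are unique. Conversely, define them by these formulas. Then $a\leq c$ because $a\wedge d(\lambda)=0$, and $c\leq b$ because $a+m\leq d(\lambda)+b$. Thus $c\in C_{s(\nu)}$ and $c\wedge d(\nu)=0$, so $c\in C_{r(\nu)}$ by Lemma~\ref{lem-C}. Hence both factors are in $\Gamma$.
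\end{proof}

\begin{prop}\label{prop-coords}
The formulas
\[
\theta[x;m]=(x(m'),m-m'),\qquad \theta[x;(m,n)]=(x(m',n'),m-m',n-n')
\]
define an isomorphism $\theta$ of $\tL$ onto $\Gamma$, and $\theta(\iota(\lambda))=(\lambda,0,0)$ for $\lambda\in\Lambda$.
\end{prop}

\begin{proof}
If $(m-m')_i>0$ then $m'_i=d(x)_i$, so $m-m'\in C_{x(m')}$; the same holds for $n$. Also $m-m'\leq n-n'$. So the triple is in $\Gamma$, and its degree is $n-m$. Now \eqref{eq-V} and \eqref{eq-P} say precisely that $\theta$ is well defined and injective, and it visibly preserves range and source.

Given $(\lambda,a,b)\in\Gamma$, choose $y\in s(\lambda)\Lambda^{\leq\infty}$. Lemma~\ref{lem-C}, applied to initial segments, gives $a\wedge d(\lambda y)=0=b\wedge d(y)$. Hence
\[
\theta[\lambda y;(a,d(\lambda)+b)]=(\lambda,a,b).
\]
So $\theta$ is onto, and the case $a=b=0$ gives the formula for $\theta\circ\iota$.

Finally, in \eqref{eq-comp} we have $n-g=n'-g'$ and $d(z)=n'-g'+d(y)$. Therefore $n\wedge d(z)=n'$, whence $m\wedge d(z)=m'$, and $(n+h-g)\wedge d(z)=n'+h'-g'$. So $\theta$ takes the product \eqref{eq-comp} to $(x(m',n')y(g',h'),m-m',h-h')$, which is the product of the images.
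\end{proof}

From here on we identify $\tL$ with $\Gamma$, so that $\iota(\lambda)=(\lambda,0,0)$.

\section{The Morita equivalence of $\KP_R(\Lambda)$ and $\KP_R(\tL)$}\label{sec-Morita}

We write $q_\xi,t_\gamma,t_{\gamma^*}$ for the generators of $\KP_R(\tL)$. Each vertex $\xi=(v,a)$ of $\tL$ is joined to $\iota(v)$ by the path $\tau_\xi=(v,0,a)$. Set $U_\xi=t_{\tau_\xi}$ and $U_\xi^*=t_{\tau_\xi^*}$. Since $v\Lambda^{\leq a}=\{v\}$ by Lemma~\ref{lem-C}, equation \eqref{eq-key} gives $\iota(v)\tL^a=\{\tau_\xi\}$. So the Kumjian-Pask relations give
\begin{equation}\label{eq-U}
U_\xi^*U_\xi=q_\xi\quad\text{and}\quad U_\xi U_\eta^*=\delta_{\xi,\eta}\,q_{\iota(v)}\qquad(\eta\in\tL^0).
\end{equation}
For $\gamma=(\lambda,a,b)$ we have $\tau_{r(\gamma)}\gamma=(\lambda,0,b)=\iota(\lambda)\tau_{s(\gamma)}$. Thus (KP2) and \eqref{eq-U} give
\begin{equation}\label{eq-conj}
t_\gamma=U_{r(\gamma)}^*t_{\iota(\lambda)}U_{s(\gamma)}\quad\text{and}\quad t_{\gamma^*}=U_{s(\gamma)}^*t_{\iota(\lambda)^*}U_{r(\gamma)}.
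\end{equation}

\begin{lemma}\label{lem-j}
There is a graded homomorphism $j:\KP_R(\Lambda)\to\KP_R(\tL)$ such that $j(s_\lambda)=t_{\iota(\lambda)}$ and $j(s_{\lambda^*})=t_{\iota(\lambda)^*}$ for $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
Relations (KP1) and (KP2) hold because $\iota$ is an injective functor. Fix $n\in\N^k$, and for $\lambda\in\Lambda^{\leq n}$ put $\hat\lambda=(\lambda,0,n-d(\lambda))\in\tL^n$. Then $\hat\lambda=\iota(\lambda)\tau_{s(\hat\lambda)}$, so \eqref{eq-U} gives $t_{\iota(\lambda)}=t_{\hat\lambda}U_{s(\hat\lambda)}^*$ and $t_{\iota(\lambda)^*}=U_{s(\hat\lambda)}t_{\hat\lambda^*}$. By (KP3) in $\tL$,
\[
t_{\iota(\lambda)^*}t_{\iota(\mu)}=U_{s(\hat\lambda)}t_{\hat\lambda^*}t_{\hat\mu}U_{s(\hat\mu)}^*=\delta_{\lambda,\mu}\,q_{\iota(s(\lambda))}\qquad(\lambda,\mu\in\Lambda^{\leq n}).
\]
By \eqref{eq-key} and (KP4) in $\tL$,
\[
\sum_{\lambda\in v\Lambda^{\leq n}}t_{\iota(\lambda)}t_{\iota(\lambda)^*}=\sum_{\lambda\in v\Lambda^{\leq n}}t_{\hat\lambda}t_{\hat\lambda^*}=q_{\iota(v)}.
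\]
These are (KP3$'$) and (KP4$'$). So $j$ exists, and it is graded because $\iota$ preserves degree.
\end{proof}

Consider the algebra of $\N^k\times\N^k$ matrices over $\KP_R(\Lambda)$ with finitely many nonzero entries. Write $xE_{a,b}$ for the matrix with $x$ in position $(a,b)$ and zeros elsewhere. If $x$ has degree $n$, give $xE_{a,b}$ degree $n+b-a$. Then
\[
\D=\bigoplus_{(v,a),\,(w,b)\in\tL^0}p_v\KP_R(\Lambda)p_w\,E_{a,b}
\]
is a graded subalgebra. Since $0\in C_v$ for all $v$, it contains $\KP_R(\Lambda)E_{0,0}$.

\begin{prop}\label{prop-matrix}
There is a graded isomorphism $\Phi:\KP_R(\tL)\to\D$ such that
\begin{equation}\label{eq-Phi}
\Phi(t_{(\lambda,a,b)})=s_\lambda E_{a,b}\quad\text{and}\quad\Phi(t_{(\lambda,a,b)^*})=s_{\lambda^*}E_{b,a}.
\end{equation}
It satisfies $\Phi(j(x))=xE_{0,0}$ for all $x\in\KP_R(\Lambda)$.
\end{prop}

\begin{proof}
The matrices in \eqref{eq-Phi} satisfy (KP1) and (KP2) by the rule for multiplying matrices. Let $(\lambda,a,b)$ and $(\mu,c,e)$ have the same degree $n$. Then $\lambda,\mu\in\Lambda^{\leq n}$ by \eqref{eq-key}, so (KP3$'$) gives
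\[
(s_{\lambda^*}E_{b,a})(s_\mu E_{c,e})=\delta_{a,c}\,\delta_{\lambda,\mu}\,p_{s(\lambda)}E_{b,e}.
\]
This is (KP3), because $a=c$ and $\lambda=\mu$ force $b=e$. By \eqref{eq-key} and (KP4$'$),
\[
\sum_{(\lambda,a,b)\in(v,a)\tL^n}(s_\lambda E_{a,b})(s_{\lambda^*}E_{b,a})=\sum_{\lambda\in v\Lambda^{\leq n}}s_\lambda s_{\lambda^*}E_{a,a}=p_vE_{a,a},
\]
which is (KP4). So there is a homomorphism $\Phi$ satisfying \eqref{eq-Phi}. It is graded, and $\Phi(j(x))=xE_{0,0}$, since both assertions hold on generators.

Define a linear map $\Psi:\D\to\KP_R(\tL)$ on the summands of $\D$ by
\[
\Psi(xE_{a,b})=U_{(v,a)}^*\,j(x)\,U_{(w,b)}\qquad(x\in p_v\KP_R(\Lambda)p_w).
\]
The second equation in \eqref{eq-U} shows that $\Psi$ is multiplicative. By \eqref{eq-conj}, $\Psi\circ\Phi$ fixes the generators, and hence is the identity. In the other direction,
\[
\Phi(\Psi(xE_{a,b}))=(p_vE_{a,0})(xE_{0,0})(p_wE_{0,b})=xE_{a,b}.\qedhere
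\]
\end{proof}

A \emph{surjective Morita context} $(A,B,M,N,\psi,\phi)$ consists of rings $A$ and $B$, an $A$--$B$ bimodule $M$, a $B$--$A$ bimodule $N$, and surjective bimodule maps $\psi:M\otimes_BN\to A$ and $\phi:N\otimes_AM\to B$ such that
\[
n_1\psi(m\otimes n)=\phi(n_1\otimes m)n\quad\text{and}\quad m_1\phi(n\otimes m)=\psi(m_1\otimes n)m
\]
for $m,m_1\in M$ and $n,n_1\in N$. We can now prove Theorem~7.4 of \cite{CFaH}, together with Propositions~7.1 and~7.2 and Corollary~7.5 there.

\begin{thm}\label{thm-main}
Let $\Lambda$ be a locally convex, row-finite $k$-graph and $R$ a commutative ring with $1$. Let $B$ be the subalgebra of $A=\KP_R(\tL)$ generated by $\{t_{\iota(\lambda)},t_{\iota(\lambda)^*}:\lambda\in\Lambda\}$, and put
\[
M=\lsp\{t_\alpha t_{\beta^*}:r(\beta)\in\iota(\Lambda^0)\},\qquad N=\lsp\{t_\alpha t_{\beta^*}:r(\alpha)\in\iota(\Lambda^0)\},
\]
where $\alpha$ and $\beta$ range over $\tL$.
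\begin{enumerate}
\item\label{it-a} The map $j$ is a graded isomorphism of $\KP_R(\Lambda)$ onto $B$, and
\[
B=\lsp\{t_\alpha t_{\beta^*}:r(\alpha),r(\beta)\in\iota(\Lambda^0)\}.
\]
\item\label{it-b} Multiplication in $A$ makes $M$ an $A$--$B$ bimodule and $N$ a $B$--$A$ bimodule.
\item\label{it-c} The formulas $\psi(m\otimes n)=mn$ and $\phi(n\otimes m)=nm$ define a surjective Morita context $(A,B,M,N,\psi,\phi)$.
\end{enumerate}
In particular, there is a surjective Morita context between $\KP_R(\tL)$ and $\KP_R(\Lambda)$.
\end{thm}

\begin{proof}
The range of $j$ is $B$, and $j$ is injective because $\Phi(j(x))=xE_{0,0}$. The idempotents $\Phi(q_{\iota(v)})=p_vE_{0,0}$ cut $\D$ down to $\KP_R(\Lambda)E_{0,0}=\Phi(B)$. Since $\Phi$ is an isomorphism,
\begin{equation}\label{eq-corner}
B=\sum_{v,w\in\Lambda^0}q_{\iota(v)}Aq_{\iota(w)}.
\end{equation}
The elements $t_\alpha t_{\beta^*}$ span $A$, as in \cite[Lemma~3.3]{ACaHR}. Indeed, (KP4) writes $t_{\beta^*}t_\gamma$ as a sum of terms $t_\mu t_{(\beta\mu)^*}t_{\gamma\nu}t_{\nu^*}$ with $d(\beta\mu)=d(\gamma\nu)$, and by (KP3) each term is $0$ or $t_\mu t_{\nu^*}$; so the span is a subalgebra containing the generators. Now \eqref{eq-corner} gives \eqref{it-a}, and we also have
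\[
M=\sum_{v\in\Lambda^0}Aq_{\iota(v)}\quad\text{and}\quad N=\sum_{v\in\Lambda^0}q_{\iota(v)}A.
\]
These formulas and \eqref{eq-corner} give \eqref{it-b}, and give $NM=B$ because $A^2=A$. The span $MN$ is an ideal of $A$, and it contains every $q_\xi=U_\xi^*U_\xi$ because $U_\xi^*\in M$ and $U_\xi\in N$. So $MN=A$. By associativity in $A$, the maps $\psi$ and $\phi$ are well-defined bimodule maps satisfying the two identities. Their ranges are $MN=A$ and $NM=B$, which proves \eqref{it-c}.
\end{proof}

When $k=1$, the set $C_v$ is $\N$ if $v$ is a source and $\{0\}$ otherwise. So the edges of $\tL$ are those of $\Lambda$, together with edges $(v,a,a+1)$ forming an infinite head at each source $v$. The Kumjian-Pask algebra of a $1$-graph is the Leavitt path algebra of the underlying directed graph, and so we recover \cite[Corollary~7.6]{CFaH}.

\begin{cor}
Adding infinite heads to the sources of a row-finite directed graph does not change its Leavitt path algebra over $R$ up to Morita equivalence.
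\end{cor}

\section{The ideal structure}\label{sec-ideals}

In this section we identify $\KP_R(\tL)$ with $\D$. For an ideal $J$ of $\KP_R(\Lambda)$, let $J^\sharp$ be the ideal of matrices in $\D$ with all entries in $J$. Every ideal of $\D$ is the sum of its intersections with the summands $p_v\KP_R(\Lambda)p_wE_{a,b}$. An element $xE_{a,b}$ of such a summand generates the same ideal as $xE_{0,0}$. It follows that $J\mapsto J^\sharp$ is a lattice isomorphism onto the ideals of $\D$. Moreover, $J$ is graded if and only if $J^\sharp$ is, and
\begin{equation}\label{eq-sharp}
rp_v\in J\iff rq_{(v,a)}\in J^\sharp\qquad(r\in R,\ (v,a)\in\tL^0).
\end{equation}

The next two corollaries are Theorems~4.1 and~9.4 of \cite{CFaH}. For row-finite $k$-graphs without sources the same statements are Theorems~4.1 and~5.1 of \cite{ACaHR}, and we apply those theorems to $\tL$.

\begin{cor}[The graded-uniqueness theorem]
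A graded homomorphism $\rho$ from $\KP_R(\Lambda)$ to a $\Z^k$-graded ring is injective if $\rho(rp_v)\neq0$ for all $r\in R\setminus\{0\}$ and $v\in\Lambda^0$.
\end{cor}

\begin{proof}
The ideal $(\ker\rho)^\sharp$ is graded, and by \eqref{eq-sharp} it contains no $rq_\xi$ with $r\neq0$. So the quotient map is injective by \cite[Theorem~4.1]{ACaHR}. Hence $\ker\rho=0$.
\end{proof}

An ideal $J$ is \emph{basic} if $rp_v\in J$ and $r\neq0$ imply $p_v\in J$. A set $G\subseteq\Lambda^0$ is \emph{hereditary} if $s(v\Lambda)\subseteq G$ for all $v\in G$, and \emph{saturated} if $v\in G$ whenever $s(v\Lambda^{\leq e_i})\subseteq G$ for some $i$. In a graph without sources, induction allows us to replace $e_i$ here by any $n\in\N^k$. Let $J_G$ be the ideal generated by $\{p_v:v\in G\}$.

\begin{cor}
The map $G\mapsto J_G$ is a lattice isomorphism from the hereditary, saturated subsets of $\Lambda^0$ onto the basic graded ideals of $\KP_R(\Lambda)$.
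\end{cor}

\begin{proof}
Put $G^\sharp=\{(v,a)\in\tL^0:v\in G\}$. Since $\iota(v)\tL^a=\{\tau_{(v,a)}\}$, a hereditary, saturated subset of $\tL^0$ contains $(v,a)$ exactly when it contains $(v,0)$, and so has the form $G^\sharp$. By \eqref{eq-key}, $G^\sharp$ is hereditary and saturated if and only if $G$ is. By \eqref{eq-sharp}, $J^\sharp$ is basic if and only if $J$ is, and $(J_G)^\sharp$ is the ideal generated by $\{q_\xi:\xi\in G^\sharp\}$. The result now follows from \cite[Theorem~5.1]{ACaHR}.
\end{proof}

\end{document}
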